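\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,xcolor,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Pop}{\mathsf{Pop}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\snk}{\mathrm{snk}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\dfn}[1]{\textcolor{red}{\emph{#1}}}

\begin{document}

\title{Lattices from Simple Polytopes Are Detected in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generic linear functional orients the graph of a polytope and thereby orders its vertices. The weak order, Tamari lattices, operahedron lattices, and ornamentation lattices of rooted trees all arise in this way. We prove that the oriented graph of a simple polytope is the Hasse diagram of a lattice if and only if the same is true of every face of dimension at most $3$. The theorem extends to directionally simple polytopes, and we prove a version for arbitrary polytopes. We then describe the image of the pop-stack operator in terms of faces. Finally, we show that semidistributivity is not detected in dimension $3$, although for simple polytopes it follows from a geometric condition on the faces of dimension $2$.
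\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Lattices from Polytopes}
Let $P$ be a convex polytope, and fix a linear functional $\lambda$ that is not constant on any edge of $P$. Directing each edge so that $\lambda$ increases along it produces an acyclic directed graph $\Gamma(P)$. Let $L(P)$ be the poset on the vertices of $P$ in which $x\leq y$ when there is a directed path from $x$ to $y$. Each face $F$ has its own graph $\Gamma(F)$ and poset $L(F)$, with a unique source $\src(F)$ and a unique sink $\snk(F)$.

When is $\Gamma(P)$ the Hasse diagram of a lattice? This question has been studied one family at a time. Bj\"orner, Edelman, and Ziegler \cite{BEZ} showed that simple zonotopes always yield lattices. Barnard and McConville \cite{BM} found that some graph associahedra do and others do not; the cyclically labeled cycle was settled only recently \cite{Cycle}. Gaetz \cite{Gaetz} treated Bruhat interval polytopes. Defant and Sack \cite{DS} treated operahedra, answering a question of Laplante-Anfossi \cite{LA}, and they introduced ornamentation lattices for that purpose. Ornamentation lattices of rooted trees were in turn realized by polytopes in \cite{ABGPS}. The lattice property of $L(P)$ has also been characterized within several classes of hypergraphic polytopes \cite{ABGPS,BP,GY,Pilaud}.

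There is also a general theory that takes the lattice property as a hypothesis. It was developed by Hersh \cite{Hersh} for simple polytopes, and Gaetz and Hersh \cite{GH} considered the following larger class. Given a set $S$ of edges at a vertex $v$, let $\spn{S}$ be the smallest face containing $v$ and $S$. We say $P$ is \dfn{directionally simple} if for every vertex $v$ and every set $S$ of edges leaving $v$, the face $\spn{S}$ has dimension $|S|$ and has no other edges at $v$. Simple polytopes are directionally simple for every $\lambda$, and faces of directionally simple polytopes are directionally simple. Our main goal is to give a criterion for the lattice property that applies to this entire class.

\subsection{Pop-Stack Operators}
For an element $x$ of a finite lattice, let $\Pop(x)$ be the meet of $x$ and its lower covers. This defines the \dfn{pop-stack operator} \cite{Defant}. Ajran and Defant \cite{AD} characterized the image of $\Pop$ on the ornamentation lattice $\OO(\TT)$ of a rooted tree $\TT$, and they proved that $\OO(\TT)$ is semidistributive. We will examine both of these topics for polytopes.

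\subsection{Main Results}

\begin{theorem}\label{thm:main}
Let $P$ be a simple polytope or, more generally, a directionally simple polytope. The following are equivalent.
\begin{enumerate}[(i)]
\item The graph $\Gamma(P)$ is the Hasse diagram of a lattice.
\item For every face $F$ of dimension at most $3$, the graph $\Gamma(F)$ is the Hasse diagram of a lattice.
\item No $2$-face has its source adjacent to its sink, and in every $3$-face $F$, the three neighbors of $\src(F)$ have no common upper bound in $L(F)$ other than $\snk(F)$.
\end{enumerate}
\end{theorem}

Thus, a failure of the lattice property always has a small witness. If $P$ has $m$ facets, then each of its $3$-faces has fewer than $2m$ vertices, whereas $P$ can have exponentially many. The number $3$ cannot be lowered, since the oriented graph of a graph associahedron is always a Hasse diagram but does not always define a lattice \cite{BM}. For simple polytopes, the implication (i)$\Rightarrow$(iii) follows from a theorem of Hersh \cite{Hersh}. The main new content is the converse.

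For families that are closed under taking faces, Theorem~\ref{thm:main} often leaves only a finite check. For instance, a simple generalized permutohedron yields a lattice in this sense exactly when its minors on at most $4$ elements do (Corollary~\ref{cor:minors}). The theorem of Defant and Sack reduces to the case of trees with at most $5$ nodes.

For arbitrary polytopes, faces of bounded dimension do not suffice (Example~\ref{exam:cycle}). Nevertheless, it is enough to consider three edges at a time. Say $P$ is \dfn{facial} if $L(P)$ is a lattice and no directed path leaves a face of $P$ and later returns to it.

\begin{theorem}\label{thm:general}
A polytope is facial if and only if $\spn{S}$ is facial for every set $S$ of at most $3$ edges leaving a common vertex.
\end{theorem}

Both theorems are proved by a method from Garside theory. Garside \cite{Garside} proved cancellation in braid monoids by examining three generators at a time, Deligne \cite{Deligne} obtained analogous results for simplicial arrangements, and Dehornoy \cite{Dehornoy} isolated the relevant hypothesis as the \emph{cube condition} (see also \cite{Foundations}). We apply this method to the directed paths of a polytope. There the cube condition can be checked inside a single face, and cancellation turns a statement about paths into a statement about $L(P)$.

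Call a face $F$ \dfn{saturated} if it contains every edge of $P$ leaving $\src(F)$ and every edge of $P$ entering $\snk(F)$.

\begin{theorem}\label{thm:pop}
Suppose $P$ is directionally simple for both $\lambda$ and $-\lambda$ and satisfies the conditions in Theorem~\ref{thm:main}. Then $F\mapsto\src(F)$ is a bijection from the saturated faces of $P$ to $\Pop(L(P))$.
\end{theorem}

In particular, $\Pop$ and its dual have images of the same size. Defant and Williams \cite{DW} proved this equality for semidistrim lattices, which include the semidistributive ones. Theorem~\ref{thm:pop} makes no such assumption.

A lattice is \dfn{meet-semidistributive} if $a\wedge b=a\wedge c$ implies $a\wedge(b\vee c)=a\wedge b$, and it is \dfn{semidistributive} if both it and its dual have this property. The analogue of Theorem~\ref{thm:main} for semidistributivity is false.

\begin{theorem}\label{thm:counter}
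There is a simple $4$-dimensional polytope $Q$, oriented by a linear functional, such that $\Gamma(Q)$ is the Hasse diagram of a lattice that is not semidistributive, while $L(F)$ is a semidistributive lattice for every proper face $F$ of $Q$.
\end{theorem}

There is, however, a positive result if we use the geometry of the faces. The boundary of a $2$-face consists of two directed paths, which we call its \dfn{sides}. A $2$-face is \dfn{balanced} if the first edge of each side is parallel to the last edge of the other side.

\begin{theorem}\label{thm:balanced}
Suppose every $2$-face of $P$ is balanced. Then $\Gamma(P)$ is the Hasse diagram of $L(P)$, and $L(P)$ is a meet-semidistributive lattice if and only if $P$ is directionally simple. In particular, if $P$ is simple, then $L(P)$ is a semidistributive lattice.
\end{theorem}

Centrally symmetric polygons are balanced, so Theorem~\ref{thm:balanced} applies to all zonotopes. That case is essentially Reading's characterization of semidistributive posets of regions \cite{Reading}. The theorem also applies to the polytopes that realize the lattices $\OO(\TT)$ (Example~\ref{exam:orn}).

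\subsection{Outline}
Section~\ref{sec:basics} collects facts about paths and faces. We prove Theorems~\ref{thm:main} and~\ref{thm:general} in Section~\ref{sec:local} and Theorem~\ref{thm:pop} in Section~\ref{sec:pop}. Section~\ref{sec:sd} contains the proofs of Theorems~\ref{thm:counter} and~\ref{thm:balanced}.

\section{Basics}\label{sec:basics}

Faces are nonempty, and $P$ counts as a face of itself. A \dfn{path} is always a directed path, possibly of length $0$. We concatenate paths from left to right. An edge $v\to u$ has \dfn{tail} $v$ and \dfn{head} $u$. Replacing $\lambda$ by $-\lambda$ gives each statement a dual.

We use the following standard facts \cite{Ziegler}. If a linear functional is not maximized at a vertex $v$, then it is larger at some neighbor of $v$. The edges of a face $F$ at any one of its vertices $v$ affinely span $F$. These edges correspond to the vertices of the vertex figure of $F$ at $v$, and two of them are adjacent in the vertex figure exactly when they lie in a common $2$-face.

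If $P$ is facial, then $L(F)$ is the interval $[\src(F),\snk(F)]$ of $L(P)$ for every face $F$. Hence, every face is facial, and joins and meets of vertices of $F$ can be computed in $F$. Taking $F$ to be an edge shows that $\Gamma(P)$ is the Hasse diagram of $L(P)$. Note also that a polygon is facial if and only if its source and sink are not adjacent.

\begin{lemma}[{\cite[Lemma~2.1]{BEZ}}]\label{lem:BEZ}
A finite poset with a minimum and a maximum is a lattice if any two elements that cover a common element have a join.
\end{lemma}

Every cover relation of $L(P)$ is an edge. So $L(P)$ is a lattice as soon as the heads of any two edges with a common tail have a join.

If a path traverses one side of a $2$-face, then a \dfn{polygon move} replaces that side by the other. The next lemma is well known (compare \cite{BKS}).

\begin{lemma}\label{lem:moves}
Let $v$ be a vertex of a face $F$. Any two paths in $F$ from $v$ to $\snk(F)$ are related by polygon moves. Dually, so are any two paths in $F$ from $\src(F)$ to $v$.
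\end{lemma}

\begin{proof}
We use downward induction on $\lambda(v)$. By induction, two paths with the same first edge are related. Suppose two edges of $F$ leaving $v$ lie in a $2$-face $G$. Then $v=\src(G)$. Extending both sides of $G$ by the same path to $\snk(F)$, we see that paths starting with one of these edges are related to paths starting with the other. Finally, the edges of $F$ leaving $v$ correspond to the vertices of the vertex figure that lie in an open halfspace, and such a set of vertices induces a connected graph.
\end{proof}

\begin{lemma}\label{lem:facial}
Suppose $L(P)$ is a lattice and $\spn{e,f}$ is facial for all edges $e,f$ with a common tail. Then $P$ is facial.
\end{lemma}

\begin{proof}
If not, then there are a face $F$ and an edge $f\colon v\to u$ with $v\in F$, $u\notin F$, and $u\leq\snk(F)$. Choose them so that $\lambda(v)$ is maximal. Then for every face $F'$, a path that starts at a vertex $x\in F'$ with $\lambda(x)>\lambda(v)$ and ends weakly below $\snk(F')$ must stay in $F'$.

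Since $v\neq\snk(F)$, there is an edge $e\colon v\to a$ in $F$. Let $G=\spn{e,f}$, and let $j=a\vee u$ in $L(P)$. Then $j\leq\snk(F)$ and $j\leq\snk(G)$. Hence, a path from $a$ to $j$ stays in $F$, and a path from $u$ to $j$ stays in $G$. We obtain a path in $G$ from $v$ through $u$ to $j$ that leaves the face $F\cap G$ and returns to it. This is impossible because $G$ is facial.
\end{proof}

For simple polytopes, the conclusion of Lemma~\ref{lem:facial} is the nonrevisiting property conjectured in \cite{Hersh}, and the next lemma is a theorem of that article.

\begin{lemma}\label{lem:atoms}
If $F$ is directionally simple and facial, then the join of the neighbors of $\src(F)$ in $L(F)$ is $\snk(F)$.
\end{lemma}

\begin{proof}
Let $z$ be this join, and suppose $z\neq\snk(F)$. Choose an edge $x\to u$ of $F$ with $x\leq z$ and $u\not\leq z$ so that $\lambda(x)$ is minimal. Then $x\neq\src(F)$, so the edges leaving $x$ span a proper face of $F$. A vertex of a proper face of a polytope always has a neighbor outside that face. Applying this to the vertex figure at $x$, we find a $2$-face $G$ that contains $x\to u$ and an edge entering $x$. Then $\src(G)<x$. By minimality, both neighbors of $\src(G)$ in $G$ are weakly below $z$, so their join $\snk(G)$ is as well. This gives the contradiction $u\leq z$.
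\end{proof}

\section{From Small Faces to the Whole Polytope}\label{sec:local}

\subsection{The Cube Condition}
In this subsection, $P$ is an arbitrary polytope.

\begin{definition}
A \dfn{completion rule} assigns, to each ordered pair $(e,f)$ of distinct edges with a common tail, a path $\theta(e,f)$ in $\spn{e,f}$ that starts at the head of $e$. We require that $\theta(e,f)$ and $\theta(f,e)$ end at the same vertex, and that this vertex is $\snk(\spn{e,f})$ whenever $\spn{e,f}$ is a $2$-face. We also let $\theta(e,e)$ be the path of length $0$ at the head of $e$.
\end{definition}

Fix a completion rule. An \dfn{elementary move} replaces a subpath $e\,\theta(e,f)$ of a path by $f\,\theta(f,e)$. Write $p\equiv q$ if $p$ and $q$ are related by a sequence of elementary moves. This equivalence relation preserves endpoints and is compatible with concatenation. Every polygon move is an elementary move.

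Now let $ep$ and $fq$ be paths whose first edges $e$ and $f$ have the same tail. Write $ep\approx fq$ if there is a path $r$ such that
\[p\equiv\theta(e,f)\,r\quad\text{and}\quad q\equiv\theta(f,e)\,r.\]
This implies that $ep\equiv fq$. When $e=f$, it simply says that $p\equiv q$.

\begin{definition}
The completion rule satisfies the \dfn{cube condition} if the following holds. Whenever $e,f,g$ are distinct edges with a common tail and $ep$, $fq$, $gu$ are paths in $\spn{e,f,g}$ that end at the same vertex, we have $ep\approx gu$.
\end{definition}

The next lemma is a form of the completeness criterion of Garside and Dehornoy \cite{Garside,Dehornoy}. We give a full proof because we need to keep track of faces.

\begin{lemma}\label{lem:complete}
If the cube condition holds, then $ep\equiv fq$ implies $ep\approx fq$.
\end{lemma}

\begin{proof}
Let $v$ be the common tail of $e$ and $f$. By downward induction, we may assume the lemma for all paths that start at a vertex $x$ with $\lambda(x)>\lambda(v)$. We first derive two consequences for such a vertex $x$.
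\begin{enumerate}[(a)]
\item If $h$ starts at $x$ and $hp\equiv hq$, then $p\equiv q$.
\item Suppose $h$ and $k$ start at $x$ and lie in a face $F$. If $hp\equiv kq$, then there are paths $h',k'$ in $F$ and a path $r$ such that $p\equiv h'r$ and $q\equiv k'r$.
\end{enumerate}

To prove (a), use the induction hypothesis to cancel the edges of $h$ one at a time.

We prove (b) by downward induction on $\lambda(x)$. If $h$ has length $0$, take $h'=k$ and $r=q$, and let $k'$ have length $0$. The case in which $k$ has length $0$ is symmetric. Otherwise, write $h=e_1h_1$ and $k=f_1k_1$, where $e_1$ and $f_1$ are edges. The lemma holds at $x$, so there is a path $r_0$ with
\[h_1p\equiv\theta(e_1,f_1)\,r_0\quad\text{and}\quad k_1q\equiv\theta(f_1,e_1)\,r_0.\]
Both $\theta(e_1,f_1)$ and $\theta(f_1,e_1)$ lie in $F$. Applying (b) at the heads of $e_1$ and $f_1$ gives
\[p\equiv h_2r_1,\qquad r_0\equiv ar_1,\qquad q\equiv k_2r_2,\qquad r_0\equiv br_2,\]
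where $h_2,k_2,a,b$ lie in $F$. The paths $ar_1$ and $br_2$ are equivalent and start strictly above $x$. A third application of (b) gives $r_1\equiv a'r$ and $r_2\equiv b'r$ with $a',b'$ in $F$. Now take $h'=h_2a'$ and $k'=k_2b'$.

We return to paths of positive length that start at $v$. On these paths, $\approx$ is reflexive and symmetric. It also holds between two paths that differ by one elementary move, whether or not that move involves the first edge. It therefore suffices to show that $\approx$ is transitive.

Suppose $ep\approx fq\approx gu$. If $e=f$ or $f=g$, then $ep\approx gu$ is immediate, so assume otherwise. There are paths $r_1$ and $r_2$ such that
\[p\equiv\theta(e,f)\,r_1,\qquad \theta(f,e)\,r_1\equiv q\equiv\theta(f,g)\,r_2,\qquad u\equiv\theta(g,f)\,r_2.\]
If $e=g$, then (a) gives $r_1\equiv r_2$, so $p\equiv u$, as required.

Finally, suppose $e,f,g$ are distinct, and let $G=\spn{e,f,g}$. Applying (b) to the face $G$ at the head of $f$, we find that $r_1\equiv ar$ and $r_2\equiv br$ for some paths $a,b$ in $G$ and some path $r$. The three paths
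\[e\,\theta(e,f)\,a,\qquad f\,\theta(f,e)\,a,\qquad g\,\theta(g,f)\,b\]
lie in $G$ and end at the first vertex of $r$. By the cube condition, there is a path $c$ with $\theta(e,f)\,a\equiv\theta(e,g)\,c$ and $\theta(g,f)\,b\equiv\theta(g,e)\,c$. Hence, $p\equiv\theta(e,g)\,cr$ and $u\equiv\theta(g,e)\,cr$. That is, $ep\approx gu$.
\end{proof}

Lemma~\ref{lem:complete} concerns only equivalent paths, while the poset $L(P)$ remembers only endpoints. Lemma~\ref{lem:moves} closes this gap.

\begin{proposition}\label{prop:lattice}
If $P$ has a completion rule satisfying the cube condition, then $L(P)$ is a lattice.
\end{proposition}

\begin{proof}
Let $p$ and $q$ be any two paths from a vertex $x$ to a vertex $z$. Choose a path $h$ from $\src(P)$ to $x$. Lemma~\ref{lem:moves} gives $hp\equiv hq$, and Lemma~\ref{lem:complete} lets us cancel the edges of $h$. Thus, any two paths with the same endpoints are equivalent.

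Now let $e$ and $f$ be edges with a common tail, and let $z$ be a common upper bound of their heads. Choose paths $ep$ and $fq$ that end at $z$. They are equivalent, so $ep\approx fq$ by Lemma~\ref{lem:complete}. In particular, there is a path from the last vertex of $\theta(e,f)$ to $z$. That vertex is therefore the join of the two heads, and we can apply Lemma~\ref{lem:BEZ}.
\end{proof}

\subsection{The Local Criteria}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $P$ is directionally simple, $\spn{e,f}$ is a $2$-face whenever $e$ and $f$ are distinct edges with a common tail.

Assume (i). No $2$-face has its source adjacent to its sink, so all $2$-faces are facial. By Lemma~\ref{lem:facial}, $P$ is facial. So are its faces, and (ii) follows.

Assume (ii). The condition on $2$-faces in (iii) is clear. The preceding paragraph shows that each $3$-face is facial, so the condition on $3$-faces follows from Lemma~\ref{lem:atoms}.

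Assume (iii). Define a completion rule by letting $e\,\theta(e,f)$ be the side of $\spn{e,f}$ that starts with $e$. To check the cube condition, let $e,f,g$ be distinct edges with tail $v$, and let $ep$, $fq$, $gu$ be paths in $G=\spn{e,f,g}$ that end at the same vertex. Then $G$ is a $3$-face with source $v$, so (iii) forces these paths to end at $\snk(G)$. Let $r$ be a path in $G$ from $\snk(\spn{e,g})$ to $\snk(G)$. Lemma~\ref{lem:moves} gives $p\equiv\theta(e,g)\,r$ and $u\equiv\theta(g,e)\,r$, so $ep\approx gu$.

By Proposition~\ref{prop:lattice}, $L(P)$ is a lattice. All $2$-faces are facial by (iii), so $P$ is facial by Lemma~\ref{lem:facial}. This proves (i).
\end{proof}

In the last implication, the condition on $2$-faces was used only at the very end. Thus, the condition on $3$-faces alone guarantees that $L(P)$ is a lattice, even if some edges are not cover relations.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
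Faces of a facial polytope are facial, so one direction is clear. For the other, let $\theta(e,f)$ be any path in $\spn{e,f}$ from the head of $e$ to the join, in $L(\spn{e,f})$, of the heads of $e$ and $f$. This is a completion rule.

Let $G$ be any facial face. We claim that any two paths $ep$ and $fq$ in $G$ with the same endpoints satisfy $ep\approx fq$, and hence $ep\equiv fq$. We use downward induction on the value of $\lambda$ at the starting vertex. Since $L(\spn{e,f})$ is an interval of $L(G)$, the path $\theta(e,f)$ ends at the join in $L(G)$ of the heads of $e$ and $f$. So there is a path $r$ in $G$ from this join to the last vertex of $p$. By induction, $p\equiv\theta(e,f)\,r$ and $q\equiv\theta(f,e)\,r$. This proves the claim.

Taking $G$ to be a face spanned by three edges with a common tail, we obtain the cube condition. The theorem now follows from Proposition~\ref{prop:lattice} and Lemma~\ref{lem:facial}.
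\end{proof}

\begin{example}\label{exam:cycle}
The following graphical zonotopes (see \cite{Pilaud}) show that the faces in Theorem~\ref{thm:general} cannot be replaced by faces of bounded dimension. Orient a cycle with $n$ edges so that the set $X$ of clockwise edges and the set $Y$ of counterclockwise edges each have size at least $2$. Let $P$ be the graphical zonotope of the cycle, and choose $\lambda$ so that this orientation is the source. Then $\dim P=n-1$. Every proper face of $P$ is a parallelotope and hence is facial. The vertices of $P$ correspond to the sets of reversed edges other than $X$ and $Y$. The atoms $\{x\}$ with $x\in X$ have no join, because each set $X\cup\{y\}$ with $y\in Y$ is a minimal upper bound for them.
\end{example}

Let $\rho\colon 2^{[n]}\to\RR$ be submodular with $\rho(\emptyset)=0$. The associated \dfn{generalized permutohedron} $P_\rho$ consists of the points $x\in\RR^n$ such that $\sum_{i\in S}x_i\leq\rho(S)$ for all $S\subseteq[n]$, with equality for $S=[n]$. For disjoint sets $A,B\subseteq[n]$, the function $S\mapsto\rho(A\cup S)-\rho(A)$ on subsets of $B$ is a \dfn{minor} of $\rho$ with ground set $B$. Suppose $\lambda$ has distinct coefficients, and orient the polytope of each minor by restricting $\lambda$ to $\RR^B$.

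\begin{corollary}\label{cor:minors}
Suppose $P_\rho$ is directionally simple. Then $\Gamma(P_\rho)$ is the Hasse diagram of a lattice if and only if the same holds for the polytope of every minor of $\rho$ on at most $4$ elements.
\end{corollary}

\begin{proof}
Every face of $P_\rho$ is a product of polytopes of minors, which can be chosen so that a factor with ground set $B$ has dimension $|B|-1$. Moreover, the polytope of every minor is a factor of some face (see \cite{AA}). The graph of a product is the Hasse diagram of a lattice if and only if the graph of each factor is. Now apply Theorem~\ref{thm:main}, recalling from its proof that condition (i) passes to all faces.
\end{proof}

\section{The Image of $\Pop$}\label{sec:pop}

In this section, $P$ satisfies the hypotheses of Theorem~\ref{thm:pop}, so it is facial. For a vertex $v$, let $F^\uparrow(v)$ be the face spanned by the edges leaving $v$, and let $F^\downarrow(v)$ be the face spanned by the edges entering $v$. The dual of Lemma~\ref{lem:atoms} shows that
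\begin{equation}\label{eq:pop}
\Pop(v)=\src(F^\downarrow(v)).
\end{equation}

\begin{lemma}\label{lem:entering}
Let $x\to x'$ be an edge of a face $F$. If $F$ contains every edge entering $x$, then it contains every edge entering $x'$.
\end{lemma}

\begin{proof}
Suppose $u\to x'$ is an edge with $u\notin F$. Together with $x\to x'$, it spans a $2$-face $G$ with sink $x'$, and $F\cap G$ is the edge $x\to x'$. The source of $G$ is not adjacent to $x'$, so some edge of $G$ enters $x$. That edge is not in $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pop}]
A face $F$ is saturated exactly when $F=F^\uparrow(\src(F))=F^\downarrow(\snk(F))$. Such a face is determined by its source, which equals $\Pop(\snk(F))$ by \eqref{eq:pop}.

Conversely, let $y=\Pop(x)$ and $F=F^\uparrow(y)$. Since $F^\downarrow(x)$ has source $y$, it is contained in $F$. Thus, $F$ contains $x$ and every edge entering $x$. Applying Lemma~\ref{lem:entering} along a path in $F$ from $x$ to $\snk(F)$ shows that $F$ is saturated.
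\end{proof}

\section{Semidistributivity}\label{sec:sd}

\subsection{Balanced Faces}
In this subsection, we assume that every $2$-face of $P$ is balanced. We view an edge $x\to y$ also as the vector $y-x$. Call a linear functional \dfn{generic} if it is nonzero on every edge, and let $N(z)$ be the set of generic functionals maximized at the vertex $z$. For an edge $\delta\colon w\to w'$, let $N_\delta$ be the set of functionals maximized on all of $\delta$. This set lies in the closures of both $N(w)$ and $N(w')$, and any vector annihilated by all of $N_\delta$ is a multiple of $\delta$.

Let $\beta$ and $\gamma$ be the edges at the source of a $2$-face. Each side starts in one of these two directions and ends in the other. By convexity, the edges of either side generate $\cone(\beta,\gamma)$. Hence, polygon moves preserve the cone generated by the edges of a path. By Lemma~\ref{lem:moves}, all paths from $\src(P)$ to a vertex $x$ generate the same cone $D(x)$, and all paths from $x$ to $\snk(P)$ generate the same cone $U(x)$. These cones play the role of inversion sets.

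\begin{lemma}\label{lem:cones}
Let $x$ and $z$ be vertices, and let $\varphi\in N(z)$. Then $x\leq z$ if and only if $\varphi\geq0$ on $D(x)$. Dually, $z\leq x$ if and only if $\varphi\leq0$ on $U(x)$.
\end{lemma}

\begin{proof}
Suppose $\varphi\geq0$ on $D(x)$ and $x\neq z$. Then $x$ has a neighbor $x'$ with $\varphi(x')>\varphi(x)$. The edges entering $x$ lie in $D(x)$, so the edge between these vertices is $x\to x'$, and $\varphi\geq0$ on $D(x')$. Repeating this step, we obtain a path from $x$ to $z$ and find that $\varphi\geq0$ on $D(z)$. This proves one implication.

Applying the same argument to $\src(P)$ shows that $\varphi\geq0$ on $D(z)$ in all cases. The converse follows because $x\leq z$ implies $D(x)\subseteq D(z)$.
\end{proof}

In particular, if $\alpha\colon x\to y$ is an edge, $z\geq x$, and $\varphi\in N(z)$, then
\begin{equation}\label{eq:sign}
z\geq y\quad\Longleftrightarrow\quad\varphi(\alpha)>0.
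\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
Let $\beta\colon v\to b$ and $\gamma\colon v\to c$ be distinct edges. A functional maximized exactly on $\beta$ is negative on $\gamma$. Perturbing it gives $\varphi\in N(b)$ with $\varphi(\gamma)<0$, so $b\not\geq c$ by \eqref{eq:sign}. It follows that every edge is a cover relation.

Suppose $P$ is directionally simple. Then $G=\spn{\beta,\gamma}$ is a $2$-face, and $D(\snk(G))$ is generated by $D(b)\cup D(c)$. By Lemma~\ref{lem:cones}, $\snk(G)$ is the join of $b$ and $c$. So $L(P)$ is a lattice by Lemma~\ref{lem:BEZ}.

Fix an edge $\alpha\colon x\to y$, and let $K=\{z:z\geq x,\ z\not\geq y\}$. We claim that if $v,b,c$ are as above and lie in $K$, then $\snk(G)\in K$. If not, then $G$ has an edge $\delta\colon w\to w'$ with $w\in K$ and $w'\geq y$. By \eqref{eq:sign}, the functionals in $N(w)$ are negative on $\alpha$, and those in $N(w')$ are positive on $\alpha$. So $N_\delta$ annihilates $\alpha$. Since $\lambda$ is positive on all edges, $\alpha$ is a positive multiple of $\delta$. Thus, $\alpha=s\beta+t\gamma$ with $s,t\geq0$, and we may assume $s>0$.

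Both $\beta$ and $\gamma$ lie in $U(x)$. Every functional in $N_\alpha$ vanishes on $\alpha$ and, by Lemma~\ref{lem:cones} and continuity, is nonpositive on $U(x)$. It must therefore vanish on $\beta$. So $\beta$ is a positive multiple of $\alpha$. But then the functionals in $N(b)$ are positive on $\alpha$, and \eqref{eq:sign} gives $b\geq y$. This contradiction proves the claim.

By the claim and downward induction, each element of $K$ lies below exactly one maximal element of $K$. Applying this to $x$ shows that $K$ has a maximum, so $K$ is closed under joins. Now suppose $a_0\wedge a_1=a_0\wedge a_2=x$ and $a_0\wedge(a_1\vee a_2)>x$. Choose a cover $y$ of $x$ with $y\leq a_0\wedge(a_1\vee a_2)$. The corresponding set $K$ contains $a_1$ and $a_2$ but not $a_1\vee a_2$, which is impossible. Hence, $L(P)$ is meet-semidistributive.

Conversely, suppose $L(P)$ is a meet-semidistributive lattice. Let $S$ be a set of edges leaving a vertex $v$. Let $\Phi$ be the convex set of functionals that are positive on the edges entering $v$ and negative on the edges leaving $v$ that are not in $S$. For $S'\subseteq S$, let $z$ be the join of $v$ and the heads of the edges in $S'$. By meet-semidistributivity, no other cover of $v$ is weakly below $z$. Lemma~\ref{lem:cones} and \eqref{eq:sign} show that any $\varphi\in N(z)$ lies in $\Phi$, is positive on $S'$, and is negative on $S\setminus S'$.

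Thus, the image of $\Phi$ under evaluation on $S$ is a convex subset of $\RR^S$ that meets every open orthant. By the separation theorem, it contains $0$ in its interior. So $S$ is linearly independent, and some $\psi\in\Phi$ vanishes on $S$. The face on which $\psi$ is maximized contains $v$, and its edges at $v$ are exactly those in $S$. This face has dimension $|S|$ and equals $\spn{S}$. Hence, $P$ is directionally simple.

The last assertion of the theorem follows by considering both $\lambda$ and $-\lambda$.
\end{proof}

\begin{example}\label{exam:orn}
Let $\TT$ be a rooted tree, viewed as a poset. Let $P_\TT$ be the Minkowski sum of the simplices $\mathrm{conv}\{\mathbf e_w:u\leq_\TT w\leq_\TT v\}$ over all $u\leq_\TT v$. It is shown in \cite{ABGPS} that $L(P_\TT)\cong\OO(\TT)$ for a functional $\lambda$ whose coefficients are strictly monotone along $\TT$.

A $2$-face $G$ of $P_\TT$ is a sum of faces of these simplices. If no summand is a triangle, then $G$ is centrally symmetric. Otherwise, some summand is $\mathrm{conv}\{\mathbf e_a,\mathbf e_b,\mathbf e_c\}$ with $a<_\TT b<_\TT c$. The summands indexed by $(a,b)$ and $(b,c)$ are then segments parallel to $\mathbf e_a-\mathbf e_b$ and $\mathbf e_b-\mathbf e_c$, so both directions occur on both sides of $G$. The only other edge direction of $G$ is their sum. In either case, $G$ is balanced.

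By Theorem~\ref{thm:balanced}, the semidistributivity of $\OO(\TT)$ proved in \cite{AD} is equivalent to the statement that $P_\TT$ is directionally simple for both $\lambda$ and $-\lambda$. Consequently, Theorem~\ref{thm:pop} applies. The ornamentations characterized in \cite[Theorem~1.2]{AD} are the sources of the saturated faces of $P_\TT$.
\end{example}

\subsection{A Four-Dimensional Example}
We need Day's doubling construction \cite{Day}. To \dfn{double} an interval $I$ of a finite lattice is to replace it by $I\times\{0,1\}$. In the new Hasse diagram, the edges that entered $I$ from outside now enter $I\times\{0\}$, and the edges that left $I$ now leave $I\times\{1\}$. Doubling an interval of a semidistributive lattice produces a semidistributive lattice.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\alpha_0,\alpha_1,\alpha_2,\alpha_3$ be the simple roots of type $D_4$, with $\alpha_0$ at the central node. Let $x_0,\ldots,x_3$ be the coordinates in this basis. For $I\subseteq\{1,2,3\}$, put
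\[v_I=\sum_{i\in I}\alpha_i\quad\text{and}\quad\beta_I=\alpha_0+v_I.\]
The positive roots are $\alpha_1,\alpha_2,\alpha_3$, the eight vectors $\beta_I$, and $2\alpha_0+v_{123}$. Let $P$ be the sum of the segments $[0,\alpha]$ over all positive roots $\alpha$. This is the permutohedron of type $D_4$, which is a simple zonotope. Define $\lambda$ by
\[\lambda(\alpha_0)=-7/5\quad\text{and}\quad\lambda(\alpha_1)=\lambda(\alpha_2)=\lambda(\alpha_3)=1.\]
It is nonzero on every root. By Theorem~\ref{thm:balanced}, the graph of every face of $P$ is the Hasse diagram of a semidistributive lattice.

The facet $x_0=0$ of $P$ is a cube with vertices $v_I$. The fourth edge at $v_I$ joins it to $v_I+\beta_I$; call this edge \dfn{external}. The external edge enters $v_I$ if $|I|\leq1$ and leaves $v_I$ if $|I|\geq2$.

Let $Q=P\cap\{x_0+x_3\geq1/2\}$. This is the simple polytope obtained by truncating the square $Z$ with vertices $v_I$ for $I\subseteq\{1,2\}$. Each such vertex is replaced by
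\[p_I=v_I+\tfrac12\beta_I\quad\text{and}\quad m_I=v_I+\tfrac12\alpha_3.\]
Since $\lambda(\beta_I)\leq3/5$ for these sets $I$, we have edges $p_I\to m_I\to v_{I\cup\{3\}}$. The vertex $p_I$ inherits the external edge at $v_I$. The vertices $p_I$ form a square oriented like $Z$, and so do the vertices $m_I$.

We first examine the facets of $Q$. The new facet is a cube whose poset is Boolean. The facets of $P$ that contain $Z$ or avoid $Z$ keep their oriented graphs. Each remaining facet $W$ meets $Z$ in an edge $v_I\to v_J$. It contains the square with vertices $v_I,v_J,v_{I\cup\{3\}},v_{J\cup\{3\}}$ and the four external edges at these vertices. There are two cases.
\begin{itemize}
\item If $I=\emptyset$, then the external edges enter $v_I$ and $v_J$. The truncation doubles the interval $\{v_I,v_J\}$ of $L(W)$, with lower copy $\{p_I,p_J\}$ and upper copy $\{m_I,m_J\}$.
\item If $J=\{1,2\}$, then the external edges leave $v_{I\cup\{3\}}$ and $v_{J\cup\{3\}}$. After we identify $p_I,p_J$ with $v_I,v_J$, the truncation doubles the interval $\{v_{I\cup\{3\}},v_{J\cup\{3\}}\}$, with lower copy $\{m_I,m_J\}$.
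\end{itemize}
Thus, the graph of every facet of $Q$ is the Hasse diagram of a semidistributive lattice. The facets are facial by Lemma~\ref{lem:facial}, so the same holds for every proper face. By Theorem~\ref{thm:main} and Lemma~\ref{lem:facial}, $\Gamma(Q)$ is the Hasse diagram of a lattice, and $Q$ is facial.

It remains to show that $L(Q)$ is not semidistributive. Let $G$ be the $2$-face $x_1=x_2=0$ of $Q$. It contains the path $p_\emptyset\to m_\emptyset\to v_3$ and the external edges entering $p_\emptyset$ and $v_3$. Hence, $\snk(G)=v_3$, and the vertex $s=\src(G)$ is strictly below $p_\emptyset$. Let $y$ be the neighbor of $s$ on the side of $G$ that avoids $p_\emptyset$. Then
\[y\wedge m_\emptyset=s\quad\text{and}\quad y\vee p_\emptyset=v_3.\]

Let $z$ be the head of the external edge leaving $p_{12}$. Then $p_\emptyset\leq z$, and both of these vertices lie in the facet $x_3=0$. The vertex $v_3$ is above $p_\emptyset$ and does not lie in that facet, so $v_3\not\leq z$. It follows that $y\not\leq z$, and therefore $y\wedge z=s$.

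On the other hand, $z\vee m_\emptyset\geq p_{12}\vee m_\emptyset=m_{12}$. The join $z\vee m_{12}$ is the sink of the $2$-face spanned by $p_{12}\to z$ and $p_{12}\to m_{12}$, and this face contains $v_{123}$. Hence,
\[z\vee m_\emptyset\geq v_{123}\geq v_3\geq y.\]
We conclude that $y\wedge z=y\wedge m_\emptyset=s$, while $y\wedge(z\vee m_\emptyset)=y$.
\end{proof}

We do not know whether semidistributivity of the lattices arising from simple polytopes is detected by the faces of some fixed dimension larger than $3$.

\end{document}
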